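# On the Characteristic Classes of Compact Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two holomorphic Hilbert bundles that are compact perturbations of one another, in Lempert's sense, have an index in the topological $K$-group of the base. Over a projective manifold we determine how small a perturbation with a given index can be. If the Chern character of the index has Hodge level $\ell\ge2$, the optimal decay of the singular numbers is exactly $n^{-1/(\ell-1)}$. Thus Schatten classes detect every step of the Hodge filtration.

## Introduction

The Chern character of a holomorphic vector bundle over a projective manifold $M$ has components of type $(k,k)$ only. The Hodge conjecture asks for a converse: if a class $\xi$ in the topological group $K(M)$ has such a Chern character, some nonzero multiple of $\xi$ should be a difference of holomorphic bundles. For any $\xi$, define its *level* as the largest $|u-v|$ for which $\operatorname{ch}\xi$ has a nonzero component of type $(u,v)$, and as $0$ if $\operatorname{ch}\xi=0$. The level is even. Classes of positive level are out of reach of holomorphic bundles of finite rank.

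Infinite rank offers more room. Extending work of Gohberg and Leiterer, Lempert [Lm] proved a finiteness theorem for *compact perturbations*. Such a perturbation consists of holomorphic Banach bundles $E,F\to M$ and of holomorphic, fiberwise Fredholm homomorphisms $\varphi_U\colon E|U\to F|U$, given on the members of an open cover, whose differences are fiberwise compact. With a partition of unity one forms the Fredholm family $\sum\chi_U\varphi_U$. We call its index in $K(M)$ the *index* of the perturbation. For bundles of finite rank this is $[E]-[F]$. Lempert pointed out this class, and suggested that compact perturbations might serve as generalized holomorphic vector bundles.

Our goal is to find out which classes they represent. The answer depends on the size of the perturbation. Below, manifolds are connected and of positive dimension, Hilbert spaces are separable, and $s_1(T)\ge s_2(T)\ge\dots$ are the singular numbers of an operator $T$.

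**Definition 1.1.** A compact perturbation of Hilbert bundles has *decay* $O(\mu_n)$, resp. $o(\mu_n)$, if $s_n((\varphi_U-\varphi_V)|E_x)$ is $O(\mu_n)$, resp. $o(\mu_n)$, locally uniformly in $x\in U\cap V$. It is of *Schatten class* $\mathcal S_p$ if the sum of the $p$-th powers of these singular numbers is locally bounded.

**Theorem 1.2.** *Let $M$ be a complex projective manifold and let $\xi\in K(M)$ have level $\ell$.*

*(a) If $\ell\ge2$, then $\xi$ is the index of a compact perturbation of decay $O(n^{-1/(\ell-1)})$, but of none of decay $o(n^{-1/(\ell-1)})$.*

*(b) If $\ell=0$, then for every $p>0$ it is the index of a compact perturbation of decay $O(n^{-1/p})$.*

**Corollary 1.3.** *For $0<p<\infty$, the class $\xi$ is the index of a perturbation of class $\mathcal S_p$ if and only if $\ell<p+1$.*

No multiple of $\xi$ has to be taken. In terms of the Hodge filtration, the indices of $\mathcal S_{2j+1}$ perturbations are precisely the classes with $\operatorname{ch}_k\xi\in F^{k-j}H^{2k}(M,\mathbb C)$ for all $k$. Hodge had proposed to describe the rational classes in each step of this filtration by their supports, which Grothendieck [Gr] showed to be impossible in general.

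The closest earlier work concerns the $K$-theory of operator ideals. That summability bounds the degree of a character goes back to Connes [Cn] and Connes–Karoubi [CK]. Wodzicki [Wo] and Cortiñas–Thom [CT] showed that, after stabilization by an operator ideal, algebraic and topological $K$-theory differ by cyclic homology over $\mathbb Q$. Our construction follows that pattern, and its main task is to determine when the resulting obstruction vanishes. Part (b) is akin to the modified Hodge conjecture of Clausen and Scholze, which concerns the $K$-theory of nuclear modules, see [Cl]. Pridham [P] passes from rational cyclic homology to Hodge theory by a different method.

Section 2 proves the lower bound by Chern–Weil theory. In Section 3 the same exponent appears in the cyclic homology of an algebra of operators. Section 4 shows that the obstruction is controlled by its trace. The device used there, inverting an operator of the form $1-\varepsilon\cdot\text{shift}$, is adapted from the gaseous modules of Clausen and Scholze [CS]. Section 5 produces the bundles.

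## 2. The lower bound

For $0<t<\infty$ let $J_t$ consist of the operators with $s_n=o(n^{-1/t})$, with the quasinorm $\sup n^{1/t}s_n$. Let $J_\infty$ consist of all bounded operators. An operator valued form is *of class $J_t$* if locally it can be written
$$\sum_{i\ge1}\alpha_i\otimes T_i,\tag{2.1}$$
where $(T_i)$ is a bounded sequence in $J_t$, and the smooth scalar forms $\alpha_i$, with all their derivatives, decrease faster than any power of $1/i$.

By Fourier expansion every smooth form is of class $J_\infty$. It is of class $J_t$ for all $t$ if its operators have a fixed finite dimensional source or target. Each class is preserved by sums and differentiation. Since $s_{m+n-1}(TT')\le s_m(T)s_n(T')$, the product of forms of classes $J_t$ and $J_{t'}$ is of class $J_{t''}$, where $1/t''=1/t+1/t'$. In particular, the notion makes sense for forms with values in homomorphisms of smooth Hilbert bundles.

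**Lemma 2.1.** *Let $r\ge1$. A holomorphic operator function $f$ with $s_n(f)=o(n^{-1/r})$, locally uniformly, is of class $J_r$.*

*Proof.* We can assume that $f\not\equiv0$ is defined near the closed unit polydisc. With suprema taken over this polydisc, put
$$\mu_n=\max_{m\le n}(m/n)^2\sup_z s_m(f(z)).$$
Then $\mu_n$ is nonincreasing, $n^2\mu_n$ is nondecreasing, and $\mu_n=o(n^{-1/r})$. It follows that
$$\|T\|_\mu=\sup_n\,(s_1(T)\cdots s_n(T))^{1/n}/\mu_n$$
is a quasinorm, equivalent to $\sup s_n(T)/\mu_n$. It obeys the maximum principle, because $s_1\cdots s_n$ is the norm of the $n$-th exterior power.

Hence replacing $f$ by $(f-f|_{z_i=0})/z_i$ multiplies $\sup\|f\|_\mu$ by at most a fixed constant. By iteration the Taylor coefficients satisfy $\|T_\alpha\|_\mu\le C^{|\alpha|+1}$. On a smaller polydisc, $\sum(Cz)^\alpha\otimes C^{-|\alpha|}T_\alpha$ is an expansion (2.1). ∎

**Proposition 2.2.** *Let $M$ be a compact Kähler manifold and $j=0,1,\dots$. The index $\xi$ of a compact perturbation of decay $o(n^{-1/(2j+1)})$ has level at most $2j$.*

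*Proof.* Put $r=2j+1$ and $d=\dim M$. Suppose $u+v=2k$ and $0\le u\le k-j-1$. By Poincaré duality and the reality of $\operatorname{ch}\xi$, it suffices to show that $\int_M\operatorname{ch}_k\xi\wedge\omega=0$ for every closed form $\omega$ of type $(d-u,d-v)$.

Adding a trivial bundle to both $E$ and $F$, we can assume they have infinite rank. Let $\varphi=\sum\chi_U\varphi_U$. By Lemma 2.1, $\bar\partial\varphi$ is of class $J_r$. Add a trivial bundle of finite rank to $E$ and extend $\varphi$ smoothly so that it becomes surjective. Its kernel $V$ has finite rank, and $\operatorname{ch}_kV=\operatorname{ch}_k\xi$. Together with a projection on $V$, the map $\varphi$ identifies $E$ smoothly with $F\oplus V$.

Choose a connection on $F$ compatible with its holomorphic structure, and any connection on $V$. Let $\nabla_0$ be their sum. Then $\kappa=\bar\partial_E-\nabla_0^{0,1}$ is a $(0,1)$ form of class $J_r$. The curvature of $\nabla_\lambda=\nabla_0+\lambda\kappa$ is
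$$\Theta_\lambda=(1-\lambda)(\Theta_F\oplus\Theta_V)+\lambda\Theta_1-\lambda(1-\lambda)\kappa\wedge\kappa .$$
Neither $\Theta_F$ nor $\Theta_1$ has a $(0,2)$ part. Therefore $\Theta_\lambda^{0,2}$ is of class $J_{r/2}$. Consider
$$\beta_\lambda=\sum_{i=0}^{k-1}\Theta_\lambda^i\wedge\kappa\wedge\Theta_\lambda^{k-1-i}\wedge\omega .$$
When the curvatures are decomposed by type, every nonzero term has at least $k-1-u\ge j$ factors $\Theta_\lambda^{0,2}$. As $1/r+2j/r=1$, the form $\beta_\lambda$ is a polynomial in $\lambda$ with coefficients of class $J_1$.

By Kuiper's theorem $E$ is smoothly trivial. Write $\nabla_\lambda=d+\Gamma_\lambda$. The Bianchi identity gives
$$\frac{d}{d\lambda}\Theta_\lambda^k\wedge\omega=d\beta_\lambda+[\Gamma_\lambda,\beta_\lambda].\tag{2.2}$$

Using a partition of unity, choose global expansions (2.1) for the coefficients of $\beta_\lambda$. Let $P_N$ be the orthogonal projection on the span of the first $N$ vectors of a fixed basis and of the first $\lfloor N/i^2\rfloor$ left and right singular vectors of each $T_i$. Its rank is $O(N)$. The numbers $N\|(1-P_N)T_i\|$ and $N\|T_i(1-P_N)\|$ are $O(i^2)$ uniformly in $N$, and tend to $0$ for each $i$. Hence
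$$\|(1-P_N)\beta_\lambda\|+\|\beta_\lambda(1-P_N)\|=o(1/N),$$
uniformly on $M\times[0,1]$.

For a projection $P$ of finite rank,
$$\operatorname{Tr}P[T,T']=\operatorname{Tr}PT(1-P)T'P-\operatorname{Tr}PT'(1-P)TP.$$
So $\operatorname{Tr}P_N[\Gamma_\lambda,\beta_\lambda]\to0$ uniformly. By (2.2) and Stokes' theorem,
$$\int_M\operatorname{Tr}P_N(\Theta_1^k-\Theta_0^k)\wedge\omega\to0.$$
Now $\Theta_1^k\wedge\omega$ and $\Theta_F^k\wedge\omega$ vanish for reasons of type. In the limit we obtain $\int_M\operatorname{Tr}\Theta_V^k\wedge\omega=0$. ∎

## 3. Cyclic homology of pairs of operators

From now on tensor products are algebraic, and over $\mathbb C$ unless marked. Hochschild homology, and the cyclic, negative cyclic and periodic theories $HC$, $HN$, $HP$, are taken **over $\mathbb Q$** unless marked. We write $CC$ for the total complex of the cyclic bicomplex, which is defined also for algebras without unit, and $S\colon CC\to CC[2]$ for the periodicity map. For these notions see [Lo].

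Let $B$ be the algebra of bounded operators on $l^2$, and $e$ the projection on the first basis vector. For $0<p<\infty$ let $I_p$ be the ideal of operators with $s_n=O(n^{-1/p})$. Its quasinorm is given by
$$|x|_p^p=\sup_{s>0}s^p\,\#\{n:s_n(x)>s\},$$
an expression that is subadditive under direct sums. Put $I_\infty=B$. For finite $p$ let
$$D_p=\{(b_+,b_-)\in B\times B: b_+-b_-\in I_p\}.$$
Thus $D_p=B\oplus I_p$, where $B$ is the diagonal subalgebra and $I_p$ is the ideal of pairs $(x,0)$. For a countable set $X$, denote by $B(X)$ and $I_p(X)$ the algebras of bounded maps from $X$ to $B$ and $I_p$, and put $D_p(X)=B(X)\oplus I_p(X)$.

Define $\sigma_0(\nu)=2\nu$ and $\sigma_1(\nu)=2\nu+1$ on $\mathbb N=\{1,2,\dots\}$. A word $w$ in $0,1$, of length $|w|\ge0$, determines a composition $\sigma_w$. Given a rational $\varepsilon>0$ and a contravariant functor $G$ from countable sets to $\mathbb Q$-vector spaces, we set
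$$\delta=1-\varepsilon(\sigma_0^*+\sigma_1^*)\colon G(\mathbb N\times X)\to G(\mathbb N\times X).$$

Let $A$ be a commutative unital $\mathbb C$-algebra, and consider the Hochschild homology
$$h_*(p,X)=H_*(A\otimes B(X),\,A\otimes I_p(X)).$$

**Lemma 3.1.** *(a) If $2\varepsilon^p<1$, then $\delta$ is bijective on $h_*(p,\mathbb N\times X)$.*

*(b) If $1<p\le\infty$, then $h_*(p,X)=0$.*

*(c) The projection $e$ lies in $[B,I_1]$.*

Part (c) is known, see [DFWW].

*Proof.* An endomorphism of the algebra, together with a compatible endomorphism of the bimodule, acts on $h_*$. By Morita invariance [Lo, §1.2] this action is unchanged by unitary conjugation, and is additive under finite block sums.

Identify $\bigoplus_w l^2$ with $l^2$ and consider the pair
$$b\mapsto\bigoplus_w\sigma_w^*b,\qquad x\mapsto\bigoplus_w\varepsilon^{|w|}\sigma_w^*x.$$
The second map preserves $I_p(\mathbb N\times X)$ since $\sum_m(2\varepsilon^p)^m<\infty$. Let $T$ be the induced operator on homology. Sorting the nonempty words by their first or last letter gives
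$$T=1+\varepsilon(\sigma_0^*+\sigma_1^*)T=1+\varepsilon T(\sigma_0^*+\sigma_1^*).$$
This proves (a). For (b), omit the $\sigma_w^*$ and take $\varepsilon=1/2$. Then $T=1+T$, so the identity of $h_*(p,X)$ is zero. For (c), the operator $x=\bigoplus_w2^{-|w|}e$ is in $I_1$, and $x\equiv e+x$ modulo $[B,I_1]$. ∎

The next lemma combines Goodwillie's description of the cyclic complex of a split extension with Wodzicki's observation that operator ideals are flat. Filter Connes' complex $C^\lambda(A\otimes D_p(X))$ by letting $\mathcal F_r$ be spanned by the tensors with at most $r$ factors in $A\otimes I_p(X)$ and all other factors in $A\otimes B(X)$.

**Lemma 3.2.** *The complex $\mathcal F_0$ is acyclic. For $r\ge1$, the group $H_m(\mathcal F_r/\mathcal F_{r-1})$ is, naturally in $X$, the space of coinvariants of an action of $\mathbb Z/r$ on $h_{m-r+1}(p/r,X)$.*

*Proof.* The first claim follows from Lemma 3.1b with $p=\infty$.

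Write $R=A\otimes B(X)$ and $I=A\otimes I_p(X)$. The quotient $\mathcal F_r/\mathcal F_{r-1}$ is obtained from the complex spanned by
$$I\otimes_{\mathbb Q}R^{\otimes m_1}\otimes_{\mathbb Q}\cdots\otimes_{\mathbb Q}I\otimes_{\mathbb Q}R^{\otimes m_r}$$
(all tensor powers over $\mathbb Q$) by taking coinvariants under signed rotation of the $r$ blocks. Products of two factors from $I$ count as zero here. So this is an iterated bar complex. Up to a shift by $r-1$, it computes $H_*(R,I\otimes^L_R\cdots\otimes^L_RI)$.

Given finitely many $x_i\in I_p(X)$, put $x=(y^2+\sum x_i^*x_i)^{1/2}$, where $y\in I_p$ is positive and injective. Then $x\in I_p(X)$, and $B(X)x$ is a free module containing the $x_i$. Hence $I_p(X)$ is a flat left $B(X)$-module. The derived tensor product above is therefore $I^r$. By polar decomposition, $I^r=A\otimes I_{p/r}(X)$. Finally, taking coinvariants is exact over $\mathbb Q$. ∎

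**Proposition 3.3.** *(a) $HC_m(A\otimes D_p)=0$ if $m+1<p$.*

*(b) If $2\varepsilon^{p/(m+2)}<1$, then $\delta$ is bijective on $HC_i(A\otimes D_p(\mathbb N\times X))$ for $i\le m$.*

*(c) Let $p=2j-1$, where $j\ge1$. For unital $\mathbb Q$-algebras $R$, the map $CC(R)\to CC(R\otimes_{\mathbb Q}D_p)$ induced by $b\mapsto b\otimes e$ factors through $S^j$, up to natural homotopies and natural quasi-isomorphisms.*

*Proof.* Chains of degree $m$ lie in $\mathcal F_{m+1}$. So (a) and (b) follow from Lemmas 3.1 and 3.2.

In (c), the same lemmas, with $A=\mathbb C$ and $X$ a point, show that $\mathcal F_{2j-2}$ is acyclic. In $\mathcal F_{2j-1}/\mathcal F_{2j-2}$ the cycle $e^{\otimes(2j-1)}$ represents the image of $e\in I_1/[B,I_1]$, which is zero. Thus this cycle vanishes in $HC_{2j-2}(D_p)$.

Up to a nonzero factor, this cycle is the image of $\operatorname{ch}e\in HN_0(D_p)$. The sequence
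$$HN_{2j}(D_p)\xrightarrow{S^j}HN_0(D_p)\to HC_{2j-2}(D_p)$$
is exact, so $\operatorname{ch}e=S^jz$ for some $z$. The external product of cyclic chains with negative cyclic chains is a natural chain map, and commutes with $S$ in either factor, see [HJ] and [Lo, §5.1]. Our map is the product with $\operatorname{ch}e$. It is therefore naturally homotopic to $S^j$ followed by the product with $z$. ∎

## 4. Classes with vanishing trace

Let $M$ be projective, with an affine cover $U_0,\dots,U_c$, and let $\mathcal O$ denote regular functions. For a $\mathbb C$-algebra $R$ define $HC_*(M,R)$, $HN_*(M,R)$ and $HP_*(M,R)$ by the total alternating Čech complexes of the algebras $\mathcal O(U_{i_0}\cap\dots\cap U_{i_m})\otimes R$.

Let $Z$ be the Čech complex formed from the $\mathbb C$-linear cyclic complexes of $\mathcal O$. Denote its homology by $HC_*(M/\mathbb C)$, and define $HP_*(M/\mathbb C)$ likewise. By [We],
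$$HP_0(M/\mathbb C)=\bigoplus_kH^{2k}(M,\mathbb C),\qquad HC_{-2-2j}(M/\mathbb C)=\bigoplus_kH^{2k}(M,\mathbb C)/F^{k-j},\tag{4.1}$$
and the periodicity maps between these groups are the projections. If $R$ consists of trace class operators, the formula
$$\operatorname{tr}\big((a_0\otimes x_0)\otimes\dots\otimes(a_m\otimes x_m)\big)=\operatorname{Tr}(x_0\cdots x_m)\,a_0\otimes\dots\otimes a_m\tag{4.2}$$
defines a chain map to $Z$ that commutes with $S$.

**Proposition 4.1.** *Let $j\ge0$. Put $p=2j-1$ if $j\ge1$, and let $p>0$ be arbitrary if $j=0$. There is a positive $t<\min(1,p)$ such that every $x\in HC_{-2}(M,I_t)$ with $S^j\operatorname{tr}x=0$ has zero image in $HC_{-2}(M,D_p)$.*

The proof lets everything depend on a parameter. We work with contravariant functors from countable sets to $\mathbb Q$-vector spaces, and $\operatorname{Hom}$ refers to their derived category. Fix $\varepsilon=2^{-a}$, with an integer $a\ge2$ so large that $2\varepsilon^{p/(c+2)}<1$. Put $G^\sharp(X)=G(\mathbb N\times X)$, and let $\operatorname{ev}\colon G^\sharp\to G$ be restriction to $\{1\}\times X$.

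Call a map of functors $f\colon G\to G'$ *divisible* if $f=\operatorname{ev}\circ\gamma$ for some $\gamma\colon G\to G'^\sharp$ with $\delta\gamma=0$.

**Lemma 4.2.** *Let $H$ be a complex such that $\delta$ is a quasi-isomorphism of $H^\sharp$. If $f\colon G\to G'$ is divisible, then $gf=0$ for all $i$ and all $g\in\operatorname{Hom}(G',H[i])$.*

*Proof.* The operation $\sharp$ is exact, so it acts on the derived category. We have $\delta g^\sharp\gamma=g^\sharp\delta\gamma=0$. Hence $g^\sharp\gamma=0$, and $gf=\operatorname{ev}g^\sharp\gamma=0$. ∎

Let $\Lambda(X)$ be the algebra of bounded complex functions on $X$. Let $\Lambda_0(X)$ consist of the functions that take finitely many values, all in $\mathbb Q(i)$. This is a directed union of finite products of copies of $\mathbb Q(i)$. Consequently all $\Lambda_0(X)$-modules are flat. Also, the cyclic homology of a unital $\Lambda_0(X)$-algebra is the same over $\mathbb Q$ and over $\Lambda_0(X)$, by separable change of base [Lo, §1.2].

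For $N\ge2$ let $L_N(X)$ be the algebra of families of matrices $(x_{mn})$, indexed by $X$, such that
$$x_{mn}=O(\max(m,n)^{-N})$$
uniformly on $X$. Truncating the matrices shows that $s_n(x)=O(n^{1-N})$. We only consider $N$ so large that $L_N(X)\subset I_p(X)\cap I_{1/2}(X)$. Let $L_N^0(X)$ be the subalgebra of families in which the number of nonzero entries is bounded.

**Lemma 4.3.** *The identity of $\Lambda/\Lambda_0$ and the natural map $L_{N+2a}/L^0_{N+2a}\to L_N/L_N^0$ are divisible. So are their tensor products over $\Lambda_0$ with any $\Lambda_0$-linear map of functors.*

*Proof.* Write $|\nu|=\lfloor\log_2\nu\rfloor$. Let $\{z\}$ denote the fractional part of $z\in\mathbb C$, taken in the real and imaginary parts. For $f\in\Lambda(X)$ put
$$\gamma(f)(\nu,\cdot)=\{2^{(a-1)|\nu|}f\}.$$
This sends $\Lambda_0$ into $\Lambda_0^\sharp$. A bounded function with values in $\mathbb Z[i]$ lies in $\Lambda_0^\sharp$. So modulo $\Lambda_0^\sharp$ the map $\gamma$ is additive, and commutes with multiplication by $i$ and by idempotents. It therefore induces a $\Lambda_0$-linear map $\Lambda/\Lambda_0\to(\Lambda/\Lambda_0)^\sharp$, with $\operatorname{ev}\gamma=1$. The function $\delta\gamma(f)$ is bounded and has values in $2^{1-a}\mathbb Z[i]$, hence vanishes in the quotient.

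Next enumerate the matrix positions $(m,n)$ by $\nu\in\mathbb N$ so that $\nu\le\max(m,n)^2$. For $x\in L_{N+2a}(X)$, define $\gamma(x)(\nu,\cdot)$ by keeping the entries of $\varepsilon^{-|\nu|}x$ in the positions $\sigma_w(\nu)$, for all words $w$, and replacing the others by zero. In the positions kept, $\varepsilon^{-|\nu|}\le\max(m,n)^{2a}$. So $\gamma$ maps $L_{N+2a}$ into $L_N^\sharp$ and $L^0_{N+2a}$ into $(L_N^0)^\sharp$, and $\operatorname{ev}\gamma$ is the inclusion. The matrices $\delta\gamma(x)(\nu,\cdot)$ vanish outside position $\nu$. Thus $\delta\gamma=0$ in the quotient.

For the last claim, tensor $\gamma$ with the given map followed by pullback along $\mathbb N\times X\to X$. ∎

*Proof of Proposition 4.1.* For a functor $R$ of $\Lambda$-algebras, let $\mathbf C(R)(X)$ be the Čech complex of $CC(\mathcal O\otimes R(X))$, with tensor powers taken over $\Lambda_0(X)$. It receives a map from the $\mathbb Q$-linear version, which is a quasi-isomorphism if $R$ is unital.

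Let $\mathbf C(D_p)\to H$ be the truncation that preserves homology in degrees $\le-2$ and kills it in higher degrees. The Čech complex has length $c$, so by Proposition 3.3b the complex $H$ satisfies the hypothesis of Lemma 4.2. As $H$ is bounded above, $\operatorname{Hom}(G,H[i])$ depends on only finitely many terms of any complex $G$ that is bounded below.

Put $\mathbf Z=Z\otimes\Lambda$, and identify $\Lambda$ with $\Lambda e$. For $R=\Lambda$, $L_N^0$ or $L_N$, inclusion and (4.2) give maps
$$g_R\colon\mathbf C(R)\to H,\qquad \operatorname{tr}\colon\mathbf C(R)\to\mathbf Z.$$
We shall show that $g_{L_N}$ factors through $S^j\operatorname{tr}$ when $N$ is large.

First take $R=\Lambda$. Choosing $\mathbb C$-bases in the algebras of regular functions, we see that in each degree $\operatorname{tr}$ is a direct sum of multiplication maps $\Lambda\otimes_{\Lambda_0}\dots\otimes_{\Lambda_0}\Lambda\to\Lambda$. Such a map is split by $f\mapsto f\otimes1\otimes\dots\otimes1$. Its kernel is isomorphic to the cokernel of this splitting, which has a finite filtration with quotients of the form $G\otimes_{\Lambda_0}(\Lambda/\Lambda_0)$. By Lemmas 4.2 and 4.3,
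$$\operatorname{tr}^*\colon\operatorname{Hom}(\mathbf Z[i],H)\to\operatorname{Hom}(\mathbf C(\Lambda)[i],H)\quad\text{is bijective for all }i.\tag{4.3}$$
By Proposition 3.3c, $g_\Lambda$ factors through $S^j\colon\mathbf C(\Lambda)\to\mathbf C(\Lambda)[2j]$. For $j=0$ this is trivially so. Hence (4.3) gives $\psi\in\operatorname{Hom}(\mathbf Z[2j],H)$ such that
$$g_R=\psi S^j\operatorname{tr}\tag{4.4}$$
holds for $R=\Lambda$.

Next let $\Phi(X)$ be the algebra of bounded families of operators of bounded rank, for which $g_\Phi$ and $\operatorname{tr}$ are also defined. It is the directed union of the algebras $P\Phi(X)P\cong M_m(\Lambda(X))$, where $P\ge e$ is a family of orthogonal projections of constant finite rank $m$. By Morita invariance $\mathbf C(\Lambda)\to\mathbf C(\Phi)$ is a quasi-isomorphism. So (4.4) holds for $R=\Phi$, and by restriction for $R=L_N^0$.

For $R=L_N$, the difference of the two sides of (4.4) therefore comes from $\operatorname{Hom}(Q_N,H)$, where $Q_N=\mathbf C(L_N)/\mathbf C(L_N^0)$. Each term of $Q_N$ has a finite filtration, compatible with changes of $N$, whose quotients have the form $(L_N/L_N^0)\otimes_{\Lambda_0}G_N$. By Lemmas 4.2 and 4.3, the functors $\varinjlim_N\operatorname{Hom}(\,\cdot\,,H[i])$ vanish on these quotients. The long exact sequences then give $\varinjlim_N\operatorname{Hom}(Q_N,H)=0$. Consequently (4.4) holds for $R=L_N$ with some $N$.

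Fix this $N$, and choose a positive $t<\min(1/N,p)$. A cycle representing $x\in HC_{-2}(M,I_t)$ involves finitely many operators $x_i\in I_t$. With $y_0\in I_t$ positive and injective, put
$$y=\Big(y_0^2+\sum(x_i^*x_i+x_ix_i^*)\Big)^{1/2}\in I_t.$$
Let $v_n$ be an orthonormal eigenbasis of $y$, ordered by decreasing eigenvalues. Then $\|x_iv_n\|$ and $\|x_i^*v_n\|$ are $O(n^{-1/t})$. In this basis all $x_i$ belong to $L_N(\mathrm{pt})$.

Conjugation by a unitary operator affects neither the hypothesis nor the conclusion. So we can assume that $x$ comes from $L_N(\mathrm{pt})$. By (4.4) its image in $H_{-2}(H(\mathrm{pt}))=HC_{-2}(M,D_p)$ is $\psi S^j\operatorname{tr}x=0$. ∎

## 5. Perturbations with a given index

We keep $M$ and its affine cover, and put $d=\dim M$. For a unital $\mathbb C$-algebra $R$, let $K(M,R)$ be the nonconnective algebraic $K$-theory spectrum of perfect complexes of $\mathcal O\otimes R$-modules. By Zariski descent it is the homotopy limit of the spectra $K(\mathcal O(U_{i_0}\cap\dots\cap U_{i_m})\otimes R)$; see [TT], and [LT] for coefficients.

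We use the following theorem of Goodwillie, Cuntz–Quillen and Cortiñas [G1, G2, CQ, Co].

*On $\mathbb Q$-algebras, both $HP$ and the homotopy fiber of the Chern character $K\to HN$ vanish on nilpotent algebras and take short exact sequences to fiber sequences.*

If $p<q$, then $D_p$ and $D_q$ are extensions of $B$ by $I_p$ and $I_q$, and $I_q/I_p$ is nilpotent. Hence the square
$$\begin{array}{ccc}K(M,D_p)&\longrightarrow&K(M,D_q)\\ \downarrow&&\downarrow\\ HN(M,D_p)&\longrightarrow&HN(M,D_q)\end{array}\tag{5.1}$$
is homotopy cartesian. Also, since $HP_*(M,B)=0$ by Lemma 3.1b,
$$HP_*(M,I_p)\cong HP_*(M,D_p)\cong HP_*(M,D_q).\tag{5.2}$$

We now define an index on $K_0(M,D_p)$, using Jouanolou's device. Embed $M$ in a projective space, and let $Y$ be the affine variety of idempotent matrices of rank one whose range is a point of $M$. Orthogonal projections give a smooth section of $Y\to M$, and so a homomorphism $\mathcal O(Y)\to C^\infty(M)$.

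For $s\ge1$ let $\mathcal A_s$ be the algebra of smooth maps from $M$ to the Banach algebra $\{(b_+,b_-):b_+-b_-\in\mathcal S_s\}$. The homomorphism $f\mapsto(fe,0)$ induces an isomorphism
$$K(M)=K_0(C^\infty(M))\to K_0(\mathcal A_s).\tag{5.3}$$
Indeed, $\mathcal A_s$ is a split extension of $C^\infty(M,B)$, whose $K_0$ vanishes, by $C^\infty(M,\mathcal S_s)$. The latter is dense and stable under holomorphic functional calculus in the algebra of continuous functions with compact operator values.

The inverse of (5.3) sends an idempotent matrix $(f_+,f_-)$ to the index of the Fredholm family $f_-\colon\operatorname{ran}f_+\to\operatorname{ran}f_-$, since this rule defines a left inverse. Taking $s>p$, we obtain a homomorphism
$$\operatorname{ind}\colon K_0(M,D_p)\to K_0(\mathcal O(Y)\otimes D_p)\to K_0(\mathcal A_s)\cong K(M).$$
It is independent of $s$ and compatible with changes of $p$.

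**Lemma 5.1.** *For $\eta\in K_0(M,D_p)$, the class $\operatorname{ind}\eta$ is the index of a compact perturbation of decay $O(n^{-1/p})$.*

*Proof.* The group $K_0(M,D_p)$ is generated by modules that are locally finitely generated and projective. To see this, let $P$ be a complex locally represented by such modules in cohomological degrees $a,\dots,b$, with $a<b$. A cohomology class of $P$ on the complement of a hyperplane extends to a global class of $P(m)$ for large $m$. Hence there is a finite sum $G$ of modules $\mathcal O(-m)\otimes D_p$ and a map $G[-b]\to P$ that is onto the top cohomology sheaf. Its cone is locally represented in degrees $a,\dots,b-1$, and we conclude by induction.

Now let $P$ be a module as above. On small affine sets $U$ it is the range of an idempotent matrix $(f^U_+,f^U_-)$ over $\mathcal O(U)\otimes D_p$. There are transition matrices $(g_+,g_-)$ over $\mathcal O(U\cap V)\otimes D_p$. The $g_+$ glue the ranges of the $f^U_+$ to a holomorphic Hilbert bundle $E$, and the $g_-$ glue the ranges of the $f^U_-$ to a bundle $F$. Put
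$$\varphi_U=f_-^U|\operatorname{ran}f_+^U.$$
This is fiberwise Fredholm, with parametrix $f^U_+$.

The plus and minus components agree modulo $\mathcal O\otimes I_p$. So $\varphi_U-\varphi_V$ is given by a finite sum of regular functions times operators in $I_p$, and has the required decay. The Fredholm family that defines $\operatorname{ind}[P]$ differs from each $\varphi_U$ by compact operators. Thus the perturbation has index $\operatorname{ind}[P]$.

Interchanging plus and minus reverses the sign of the index. Direct sums now give the claim for all $\eta$. ∎

**Lemma 5.2.** *If $q\ge2d$, then $\operatorname{ind}\colon K_0(M,D_q)\to K(M)$ is onto.*

*Proof.* Let $W\to M$ be a smooth vector bundle. Choose a pseudodifferential operator of order zero
$$T\colon L^2(\textstyle\bigwedge^{0,\mathrm{even}}\otimes W)\to L^2(\bigwedge^{0,\mathrm{odd}}\otimes W)$$
whose symbol on unit covectors is that of $\bar\partial+\bar\partial^*$. Add finite dimensional spaces on which functions act by zero, and change $T$ by an operator of finite rank, so as to make it invertible. Operators of order $-1$ lie in $I_{2d}$. Therefore $f\mapsto(f,T^{-1}fT)$ is a homomorphism $C^\infty(M)\to D_q$, not necessarily unital. It induces
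$$K_0^{\mathrm{alg}}(M\times M)\to K_0(M,\mathcal O(Y))\to K_0(M,D_q)\xrightarrow{\operatorname{ind}}K(M).$$

By the formula for the inverse of (5.3), a vector bundle $G$ is sent to the index of an elliptic family whose symbol at $x\in M$ is the Dolbeault symbol twisted by $G|_{\{x\}\times M}\otimes W$. By the index theorem for families [AS], this index is $\operatorname{pr}_{1!}(G\otimes\operatorname{pr}_2^*W)$. The structure sheaf of the diagonal $\Delta\colon M\to M\times M$ has topological class $\Delta_!1$, by [AH]. So it is sent to $\operatorname{pr}_{1!}\Delta_![W]=[W]$. ∎

For $t<1$, the functional $\tau(b_+,b_-)=\operatorname{Tr}(b_+-b_-)$ is a trace on $D_t$. Used in (4.2), it gives a map $\operatorname{tr}\colon HP_0(M,D_t)\to HP_0(M/\mathbb C)$ that extends the one for $I_t$.

**Lemma 5.3.** *Let $t<1<q$ and $\eta\in K_0(M,D_q)$. If $z\in HP_0(M,D_t)$ corresponds to $\operatorname{ch}\eta$ under (5.2), then $\operatorname{tr}z$ is the topological Chern character of $\operatorname{ind}\eta$, up to nonzero normalizing factors in each degree.*

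*Proof.* Take $s>q$. The argument for (5.2) shows that $HP_0(\mathcal A_1)\to HP_0(\mathcal A_s)$ is an isomorphism. By (5.3), the image of $\eta$ in $K_0(\mathcal A_s)$ comes from $\operatorname{ind}\eta\in K_0(C^\infty(M))$. Hence the image of $z$ in $HP_0(\mathcal A_1)$ equals the image of $\operatorname{ch}(\operatorname{ind}\eta)\in HP_0(C^\infty(M))$.

The formula
$$f_0\otimes\dots\otimes f_m\mapsto\tau(f_0\,df_1\cdots df_m)/m!$$
defines a map from $HP_0(\mathcal A_1)$ to the even de Rham cohomology of $M$. It sends the image of $z$ to $\operatorname{tr}z$, because the identification (4.1) is given by the same formula and $M\to Y\to M$ is the identity. On Chern characters of idempotents over $C^\infty(M)$ it gives the Chern–Weil forms. ∎

*Proof of Theorem 1.2.* The negative statement in (a) is Proposition 2.2, applied with $2j=\ell-2$.

For existence write $\ell=2j$. Let $p=2j-1$ if $j\ge1$, and let $p>0$ be arbitrary if $j=0$. Take $t$ from Proposition 4.1, and choose $q>\max(p,2d,c)$. By Lemma 5.2 there is an $\eta\in K_0(M,D_q)$ with index $\xi$. By (5.2), its periodic Chern character comes from some $z\in HP_0(M,I_t)$. We use the exact sequences
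$$HC_{-1}(M,R)\to HN_0(M,R)\to HP_0(M,R)\to HC_{-2}(M,R).\tag{5.4}$$

Let $x\in HC_{-2}(M,I_t)$ be the image of $z$. Since $\xi$ has level $2j$, each $\operatorname{ch}_k\xi$ lies in $F^{k-j}$. Lemma 5.3 and (4.1) then give $S^j\operatorname{tr}x=0$. By Proposition 4.1, $x$ vanishes in $HC_{-2}(M,D_p)$. So the image of $z$ in $HP_0(M,D_p)$ lifts to some $y\in HN_0(M,D_p)$.

As $q>c$, Proposition 3.3a implies $HC_{-1}(M,D_q)=0$. By (5.4) the map $HN_0(M,D_q)\to HP_0(M,D_q)$ is injective. Therefore $y$ and $\eta$ have the same image in $HN_0(M,D_q)$. The Mayer–Vietoris sequence of (5.1) now shows that $\eta$ comes from a class in $K_0(M,D_p)$. This class has index $\xi$, and Lemma 5.1 supplies a perturbation of decay $O(n^{-1/p})$. ∎

*Proof of Corollary 1.3.* If $\ell<p+1$, Theorem 1.2 gives a perturbation of class $\mathcal S_p$. Conversely, suppose $p\le r=\ell-1$, so that $r\ge1$. In a perturbation of class $\mathcal S_p$ the differences $\varphi_U-\varphi_V$ are locally bounded in the Banach space $\mathcal S_r$. They are then holomorphic, hence continuous, as $\mathcal S_r$-valued functions. On compact subsets of $\mathcal S_r$ we have $s_n=o(n^{-1/r})$ uniformly. By Theorem 1.2a the index cannot be $\xi$. ∎

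All the exponents $1,1/3,1/5,\dots$ occur. Since $\operatorname{ch}K(M)$ spans the even cohomology, a manifold of even dimension $d$ with a nonzero holomorphic $d$-form has classes of level $d$. For example, on a projective surface a smooth line bundle whose first Chern class is not of type $(1,1)$ is the index of a perturbation of decay $O(1/n)$, and of none of decay $o(1/n)$.

On a general compact Kähler manifold we have proved only the lower bound, as Sections 4 and 5 use the algebraic structure. Nor does the argument reach bundles of finite rank, and it does not prove the Hodge conjecture. The square (5.1) is cartesian because a power of $I_q$ lies in $I_p$, whereas no power of $I_q$ consists of operators of finite rank.
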